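# DADS Control with State-Triggered Probing for Exact Regulation and Assignable $L^2$ Gain under Matched Uncertainties

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider nonlinear systems with matched uncertainties when no bound is known for the constant parameters, the positive input coefficient or the disturbance. Deadzone-Adapted Disturbance Suppression (DADS) control keeps all signals bounded and brings the plant state to an assignable neighborhood of the origin. However, the state need not tend to zero when the disturbance is absent. We remove this limitation for every plant whose nominal part admits a smooth, globally asymptotically and locally exponentially stabilizing feedback. A time-invariant controller with at most two states retains practical input-to-output stability, bounded gains and an assignable residual set. It also achieves an assignable $L^2$ gain (with bias), and hence exact regulation for every parameter value and every bounded, square integrable disturbance. We also show that, for locally Lipschitz controllers without drift, probing is necessary, the parameters must be constant, the convergence cannot be uniform, and local exponential stabilizability cannot be dropped.

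## 1. Introduction

A classical adaptive controller regulates the plant state to zero for every value of the unknown parameters, but a bounded disturbance can make its gains drift. The standard remedies have a cost. Fixed leakage and deadzones (see [5, 15]) give up exact regulation in the disturbance-free case. Projection and switching leakage (see [5]) preserve it when a bound for the parameters is known. Feedback laws with a shrinking boundary layer (see [3]) preserve it by letting their incremental gain tend to infinity.

Karafyllis and Krstic [8] introduced the DADS controller for systems with matched uncertainties; its update law is related to $\lambda$-tracking [4]. Without any known bounds, DADS guarantees practical input-to-output stability, bounded gains and convergence to a ball of assignable radius. It has been extended to strict-feedback systems [13], unknown input coefficients [10] and partial-state feedback [6, 9, 11]. For exact regulation, the results in [6, 8, 10, 11, 13] give only an alternative: either the state tends to zero or the gain remains forever below a parameter-dependent level. The delay-based design in [12] also gives practical regulation only.

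Here we obtain exact regulation for all parameter values together with the three DADS properties. The controller adds two elements to DADS: (a) a phase variable, advanced by the energy of the state, which launches a small probing signal once per revolution, and (b) a second deadzone, which raises the gain when the probe is not tracked. We prove more than convergence: the $L^2$ gain from the disturbance to the state can be assigned independently of the parameters. We also disprove several natural strengthenings of this result. In particular, no tuning of the earlier DADS laws can achieve exact regulation, and under the assumptions of [8] alone the problem is in general unsolvable.

Internally generated excitation is an old idea (see [1, 14]), and exploration is used in [2] to obtain finite $\ell^2$ gains for linear discrete-time systems. The observation that only the excited component of the parameter vector matters is used in [7]. Our proof of boundedness follows the pattern of [8], and our treatment of the nominal feedback as an additional regressor follows [10].

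Section 2 states and discusses the results. Section 3 gives two examples, Section 4 contains the proofs, and Section 5 lists the questions that remain open.

**Notation and Basic Notions.**

* $|x|$ is the Euclidean norm, $x'$ is the transpose, $e_n=(0,\dots,0,1)'$, and $v^+=\max(v,0)$. For a vector field $F$ we write $L_FV=\nabla V\,F$.
* $L^\infty$ and $L^2$ are the Lebesgue spaces on $\mathbb R_+=[0,+\infty)$, and $\|d\|_\infty$ is the essential supremum of $|d|$. The classes $K_\infty$ and $KL$ are the usual ones.
* The stability notions are those of [8], with the plant state $x$ as output. *Practical Input-to-Output Stability* (p-IOS) is an estimate $|x(t)|\le\beta(\text{size of the initial state},t)+\chi(\|d\|_\infty)+\bar\alpha$ with $\beta\in KL$ and $\chi\in K_\infty$. It is called *IOS* when the residual constant $\bar\alpha$ is zero. The *zero practical Output Asymptotic Gain* property (zero p-OAG) means that $\limsup_{t\to\infty}|x(t)|$ has a bound independent of $d\in L^\infty$ and of the initial state.

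## 2. Main Results

We study the system

$$\dot x=f(x)+g(x)\big(bu+\varphi'(x)\theta+a(x)d\big),\qquad x\in\mathbb R^n,\quad u,d\in\mathbb R, \tag{2.1}$$

where $f,g,\varphi,a$ are smooth, $f(0)=0$ and $\varphi(0)=0$. The constants $\theta\in\mathbb R^p$, $b>0$ and the disturbance $d\in L^\infty$ are unknown. The plant of [8] is the case $b=1$. Our first assumption is Assumption (A) of [8].

**Assumption (A):** *There exist a smooth $k:\mathbb R^n\to\mathbb R$ with $k(0)=0$ and smooth, positive definite, radially unbounded functions $V_0,Q$ such that $F:=f+gk$ satisfies $L_FV_0\le-Q$.*

**Assumption (L):** *The Jacobian matrix of $F$ at $0$ is Hurwitz.*

Define

$$\psi=(\varphi',k)',\qquad \bar\theta=(\theta',-1)',\qquad m=1+|\psi|^2+a^2, \tag{2.2}$$

so that (2.1) becomes

$$\dot x=F(x)+g(x)\big(bu+\psi'(x)\bar\theta+a(x)d\big). \tag{2.3}$$

When $g(0)\ne0$, the controller is

$$u=-\rho\,m(x)\,Y(x,q(\tau)), \tag{2.4}$$

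$$\dot\rho=\big(W(x,q(\tau))-2r\big)^++\big(|Y(x,q(\tau))|-\eta\big)^+,\qquad \rho>0, \tag{2.5}$$

$$\dot\tau=\min\big(1,\ \omega(\tau)+|x|^2\big),\qquad \tau\in\mathbb R/P\mathbb Z. \tag{2.6}$$

Here $r,\eta,P>0$ are constants, $W(x,\sigma)$ is a Lyapunov function whose minimum has been displaced by $\sigma$ along $g$, and $Y=\nabla_xW\,g$. The functions $q$ and $\omega$ are $P$-periodic. On one arc of the circle we have $\omega=1$, and the probe $q$ is played at unit speed. On another arc we have $\omega=q=0$, and the phase crosses this arc only if the plant state spends one unit of energy.

When $g(0)=0$, no probe is needed. With a suitable Lyapunov function $V$ we use

$$u=-\rho\,m(x)\Big(1+\frac1{V(x)}\Big)L_gV(x),\qquad \dot\rho=|x|^2,\qquad\rho>0, \tag{2.7}$$

and $u=0$ at $x=0$. This feedback is locally bounded but may be discontinuous at $x=0$. In both cases the closed-loop vector field is locally Lipschitz.

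**Theorem 1:** *Suppose that (A) and (L) hold, and let $\varepsilon,\gamma>0$. Then there exist a controller of the above form, functions $\beta\in KL$, $\chi\in K_\infty$ and a non-decreasing function $R$ with the following property. For all $\theta\in\mathbb R^p$, $b>0$, $d\in L^\infty$ and all initial conditions, the solution exists on $\mathbb R_+$ and satisfies*

$$|x(t)|\le\beta(|x_0|,t)+\chi\Big(\frac{D}{b\rho_0}\Big)+\varepsilon, \tag{2.8}$$

$$\rho_0\le\rho(t)\le R(s),\qquad |u(t)|\le R(s), \tag{2.9}$$

$$\limsup_{t\to+\infty}|x(t)|\le\varepsilon, \tag{2.10}$$

$$\int_{t_1}^{t_2}|x(t)|^2dt\le\gamma^2\int_{t_1}^{t_2}d^2(t)\,dt+R(s)\qquad(0\le t_1\le t_2), \tag{2.11}$$

*where $x_0=x(0)$, $\rho_0=\rho(0)$, $D=1+|\theta|^2+\|d\|_\infty^2$ and $s=D+|x_0|+\rho_0+\rho_0^{-1}+b+b^{-1}$.*

*If moreover $d\in L^2$, then $\lim_{t\to+\infty}x(t)=0$ and the probing stops in finite time.*

**Remarks on Theorem 1:** **(a)** Estimates (2.8)–(2.10) are the three DADS properties: p-IOS, uniform boundedness and zero p-OAG with assignable radius. Their proof uses only $\sup|\theta|$, $\inf b$ and $\sup b$. They therefore remain valid for time-varying parameters, as in [10].

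**(b)** Estimate (2.11) and exact regulation are the new conclusions. The bias $R(s)$ depends on the parameters and on $\|d\|_\infty$, but $\gamma$ does not. Thus, for every $\theta$, $b$ and $d\in L^\infty$,

$$\limsup_{t\to+\infty}\frac1t\int_0^t|x|^2\le\min\Big(\varepsilon^2,\ \gamma^2\limsup_{t\to+\infty}\frac1t\int_0^td^2\Big).$$

**(c)** Assumptions (A) and (L) describe the class singled out in Remark (g) of [8]. It contains all systems of Theorem 2 in [8]. Neither controllability nor identifiability is assumed, and no parameter is estimated.

We next ask whether more can be achieved. Consider a general controller

$$u=U(x,z),\qquad \dot z=H(x,z),\qquad z\in Z, \tag{2.12}$$

where $Z\subseteq\mathbb R^N$ is open and $U,H$ are locally Lipschitz. We call it *drift-free* if, for $\theta=0$ and $b=1$, all solutions with $\|d\|_\infty\le1$ that start in a given compact subset of $\mathbb R^n\times Z$ remain in a common compact subset of $\mathbb R^n\times Z$. The controllers of [8, 10] are drift-free. So is (2.4)–(2.6), if $(\rho,2\pi\tau/P)$ are read as polar coordinates on $Z=\mathbb R^2\setminus\{0\}$.

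**Theorem 2:** *Consider the scalar plant*

$$\dot x=u+\theta_1x+\theta_2x^2+d \tag{2.13}$$

*with an arbitrary drift-free controller.*

*(i) If $U(0,z)=0$ for all $z\in Z$, then for some constant $\theta$ and $d\equiv0$ there is a solution with $\inf_{t\ge0}|x(t)|>0$.*

*(ii) For $\theta=0$ and some $d$ with $\|d\|_\infty\le1$, there is a solution for which $x(t)$ does not tend to $0$. The same is true for $d\equiv0$, $\theta_2=0$ and some bounded time-varying $\theta_1$.*

*(iii) Suppose that $x(t)\to0$ along some solution with $\theta=0$, $d\equiv0$. Then there is $z_*\in Z$ with the following property. For every $X>0$ and every sufficiently large constant $\theta_1$, with $\theta_2=0$ and $d\equiv0$, each solution starting at $(x_0,z_*)$ with $0<|x_0|<X$ reaches $|x|=X$. The first time at which this happens tends to $+\infty$ as $x_0\to0$.*

**Remarks on Theorem 2:** **(a)** By (i), probing is necessary. The DADS laws in [6, 8, 10, 11, 13] vanish at zero plant state, so they cannot guarantee exact regulation of (2.13).

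**(b)** The transient estimate of Theorem 1 in [8] has no residual term when $\theta$ is small compared with the initial gain, whereas (2.8) always has one. That estimate cannot be kept verbatim. For $\theta=0$, $d\equiv0$ and $x_0=0$, it forces $x\equiv0$ for every initial controller state. Hence $U(0,\cdot)=0$, and (i) applies.

**(c)** By (ii), we cannot take $\varepsilon=0$ in (2.10), and exact regulation does not extend to time-varying parameters.

**(d)** By (iii), the residual constant in any p-IOS estimate is at least $X$ when $\theta_1$ is large, even if $\beta$ is allowed to depend on $\theta$. Thus IOS for all $\theta$ is impossible, and the residual term in (2.8) must be unbounded in $\theta$.

## 3. Examples

The first example compares the two designs on the planar system used in [8].

**Example 1:** Consider

$$\dot x_1=x_2,\qquad \dot x_2=u+\theta_1x_1+\theta_2x_2+\theta_3x_1^2+d .$$

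Let $u=U(x,z)$ be the DADS law of [8]. Take any $z_0$ and any point $\bar x=(\bar x_1,0)\ne0$ in the deadzone. For $\theta=(-U(\bar x,z_0)/\bar x_1,0,0)$ and $d\equiv0$, the point $(\bar x,z_0)$ is an equilibrium. Both exact regulation and (2.11) therefore fail.

Assumptions (A) and (L) hold with $k(x)=-5x_1-4x_2$. In the coordinates $\zeta=x_1$, $y=x_2+2x_1$, the nominal closed loop is $\dot\zeta=-2\zeta+y$, $\dot y=-\zeta-2y$. Near the origin, the construction of Section 4 gives

$$W=\tfrac12\zeta^2+\tfrac12(y-q(\tau))^2,\qquad u=-\rho\,m(x)\,(y-q(\tau)).$$

The closed loop has no equilibrium with $x\neq0$, because $\dot\tau>0$ there. By Theorem 1, $x(t)\to0$ for all $\theta\in\mathbb R^3$ and all $d\in L^2\cap L^\infty$. ◁

The second example shows that (L) cannot be dropped. Nor can it be replaced by Assumptions (B) and (C) of [8], which require $|\varphi|^2\le\mu Q$ for a smooth $\mu\ge1$, and $Q\ge\text{const}\cdot V_0$ near $0$ with a positive constant.

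**Example 2:** Let $w:\mathbb R\to[0,1]$ be smooth, supported in $(1,4)$ and equal to $1$ on $[2,3]$. For $\zeta\in\mathbb R^2$ put $w_j(\zeta)=w(4^j|\zeta|)$, and let $\Omega$ be the rotation by $\pi/2$. Consider

$$\begin{aligned}\dot\zeta&=\Omega\zeta+\Big(y^2\sum_{j\ge1}e^{-4^j}w_j(\zeta)-e^{-1/|\zeta|^2}\Big)\zeta,\\ \dot y&=u+\theta\varphi(\zeta)+d,\qquad \varphi(\zeta)=\sum_{j\ge1}a_jw_j(\zeta)\cos(j\arg\zeta),\end{aligned} \tag{3.1}$$

where $a_j\in(0,e^{-4^j}]$ is a decreasing sequence. The $w_j$ have disjoint supports and the coefficients decay faster than every power of $4^{-j}$, so the system is smooth. Every disc $|\zeta|\le4^{-j}$, $j\ge0$, is forward invariant for every input.

Under $u=-y$, with $\theta=0$ and $d\equiv0$, the origin is therefore stable. It is also globally attractive, because $y$ decays exponentially and $\frac{d}{dt}\ln|\zeta|\le y^2-e^{-1/|\zeta|^2}$. The converse Lyapunov theorem in [16] gives a smooth, positive definite, radially unbounded $V_0$ with $L_FV_0\le-V_0$. This function does not depend on the $a_j$, so we may choose $a_j^2\le\min\{V_0(\zeta,y):|\zeta|\ge4^{-j}\}$. Then (A), (B) and (C) hold with $Q=V_0$ and $\mu=1$.

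*We claim that no drift-free controller achieves exact regulation of (3.1) for all constant $\theta$ when $d\equiv0$.*

Fix $z(0)$, and take $\theta=1/a_j$, $\zeta(0)=(\frac52 4^{-j},0)$ and $y(0)=0$. Then $\arg\zeta(t)=t$. The solution stays in the disc $|\zeta|\le4^{1-j}$, on which $|\theta\varphi|\le1$. Hence it is also a solution with $\theta=0$ and $\|d\|_\infty\le1$, and it lies in a compact set independent of $j$. Consequently, $u(\cdot)$ has a Lipschitz constant independent of $j$.

Let $I$ be a time interval of length $2\pi/j$ on which $4^j|\zeta|\in[2,3]$. On $I$ we have $\dot y=u+\cos(jt)$, so

$$y(t)=(\text{affine function of }t)+j^{-1}\sin(jt)+O(j^{-2}).$$

Over one period, a sinusoid has positive $L^2$ distance from the affine functions, uniformly in its phase. Thus $\int_Iy^2\ge cj^{-3}$ for large $j$, with $c>0$ independent of $j$ and $I$. Whenever $4^j|\zeta|\in[2,3]$, we also have

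$$\frac{d}{dt}\ln|\zeta|\ge e^{-4^j}y^2-e^{-16^j/9}.$$

It follows that, for large $j$, the net change of $\ln|\zeta|$ over $I$ is positive.

If $4^j|\zeta|$ ever reached $2$, there would be a time interval on which it passes from $5/2$ to $2$ while staying in $[2,5/2]$. Divide this interval into full periods and a remainder. We obtain $\ln(4/5)\ge-(2\pi/j)e^{-16^j/9}$, which is false for large $j$. Hence $|\zeta(t)|>2\cdot4^{-j}$ for all $t\ge0$. ◁

## 4. Proofs of Main Results

We begin with a choice of coordinates and of a Lyapunov function.

**Lemma 1:** *Under (A) and (L), there exist smooth local coordinates $\xi$ centered at $0$, a constant $\lambda>0$, a locally Lipschitz $\alpha\in K_\infty$ and a smooth, positive definite, radially unbounded $V$ with the following properties. We have $V=|\xi|^2/2$ near $0$ and $L_FV\le-2\alpha(V)$ on $\mathbb R^n$. The expression $G$ of $F$ in these coordinates satisfies*

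$$(\xi-\tilde\xi)'\big(G(\xi)-G(\tilde\xi)\big)\le-\lambda|\xi-\tilde\xi|^2 \tag{4.1}$$

*on a ball around $0$. If $g(0)\ne0$, then $g=e_n$ in these coordinates. If $g(0)=0$, the coordinates are linear.*

**Proof:** If $g(0)\neq0$, first make $g$ constant by the flow-box theorem. By (L), a linear change of coordinates makes $DG(0)+DG(0)'$ negative definite. Rotations and dilations preserve this property, and when $g(0)\ne0$ they bring $g$ to $e_n$. Then (4.1) holds on some ball $|\xi|\le h_0$.

Choose $v_0>0$ with $\{V_0\le v_0\}\subset\{|\xi|<h_0/2\}$. Let $\sigma_1,\sigma_2$ be smooth and non-decreasing. We take $\sigma_1(v)=v$ for $v\le h_0^2/8$ and $\sigma_1$ constant for $v\ge h_0^2/4$. We take $\sigma_2=0$ near $0$, with slope $1$ on $[v_0,+\infty)$. Set

$$V=\sigma_1(|\xi|^2/2)+\sigma_2(V_0),$$

where the first term is extended by its constant value outside the ball. Both terms are non-increasing along $F$. Moreover, $L_FV\le-\lambda|\xi|^2$ where $V_0\le v_0$, and $L_FV\le-Q$ elsewhere. Thus $-L_FV$ is positive definite and radially unbounded, which gives $\alpha$. ◁

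**Proof of Theorem 1:** Write $\nu=b\rho$. The letter $C$ denotes various positive bounds that depend only on the design and, in a non-decreasing way, on $s$.

**Case 1: $g(0)=0$.** The smooth map $g\,L_gV$ is $O(|x|^3)$, and near $0$ the function $V$ is a positive definite quadratic form. Hence $g\,L_gV/V$ tends to $0$ at the origin and has a bounded derivative on a punctured neighborhood of it. The closed loop (2.3), (2.7) is therefore locally Lipschitz. Since $L_gV=O(|x|^2)$, the input is locally bounded.

We have $|\psi'\bar\theta+ad|\le\sqrt{mD}$. Completing the square gives

$$\dot V\le L_FV+\frac{D}{4\nu}\,\frac{V}{1+V}\le-2\alpha(V)+\frac{D}{4b\rho_0}.$$

By comparison, (2.8) holds, $|x|\le C$ and the solution is global. Lemma 1 also gives $c>0$ with $L_FV\le-cV/(1+V)$. If $\rho$ ever reaches $\max(\rho_0,D/(2bc))$, then from that time on $\dot V\le-V/C$ and $\dot\rho\le CV$. Hence $\rho\le C$ and $\int_0^\infty|x|^2\le C$. Barbălat's lemma gives $x(t)\to0$ for every $d\in L^\infty$, and all assertions follow.

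**Case 2: $g(0)\ne0$.** Steps 1–3 construct the controller, and Steps 4–8 analyze the closed loop.

*Step 1: The function $W$.* Write $\xi=(\zeta,y)\in\mathbb R^{n-1}\times\mathbb R$ and $G=(G_1,G_2)$; when $n=1$, $\zeta$ is absent. Fix a closed coordinate ball on which (4.1) holds and $V=|\xi|^2/2$. On this ball, let $\ell\ge\max(1,\lambda)$ be an upper bound for $m$ and a Lipschitz constant for $G$, $\psi$ and $\xi\mapsto x$. Choose $h>0$ so small that $\{V\le2h^2\}$ is the ball $\{|\xi|\le2h\}$, that it lies in the fixed ball, and that

$$\ell h\le\min(1,\varepsilon),\qquad 4\ell^2h^2<\lambda. \tag{4.2}$$

Put $r=h^2/8$. Let $c:\mathbb R^n\to[0,1]$ be smooth, compactly supported and equal to $1$ on $\{|\xi|\le2h\}$. Let $\Psi_t$ be the flow of $cg$, and define

$$W(x,\sigma)=V(\Psi_{-\sigma}(x)),\qquad Y=\nabla_xW\,g.$$

Differentiating $W(\Psi_t(x),\sigma+t)=W(x,\sigma)$ at $t=0$ gives

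$$\partial W/\partial\sigma=-c\,Y. \tag{4.3}$$

Outside the support of $c$ we have $W=V$. Hence, as $\sigma\to0$, we have $W\to V$ and $L_FW+\alpha(W)\to L_FV+\alpha(V)\le-\alpha(V)$, uniformly on $\mathbb R^n$. Choose $\delta>0$ with $4\ell\delta\le\lambda h$ and so small that, for $|\sigma|\le\delta$,

$$|W-V|\le r/2,\qquad\text{and}\qquad W\ge r\ \Rightarrow\ L_FW\le-\alpha(W). \tag{4.4}$$

For $|\xi|<3h/2$ and $|\sigma|\le\delta$ we have $W=|\xi-\sigma e_n|^2/2$. Therefore

$$W\le3r\ \Rightarrow\ |\xi|<h,\quad |x|\le\min(1,\varepsilon),\quad Y=y-\sigma. \tag{4.5}$$

In this region the plant under (2.4) is

$$\dot\zeta=G_1(\zeta,y),\qquad \dot y=G_2(\xi)-\nu mY+\psi'\bar\theta+ad. \tag{4.6}$$

*Step 2: An exciting signal.* A *path* is a continuous curve $\xi=(\zeta,y)$ in $\{|\xi|\le h\}$ that satisfies $\dot\zeta=G_1(\zeta,y)$. By (4.1), any two paths satisfy

$$\frac{d}{dt}|\zeta-\tilde\zeta|\le-\lambda|\zeta-\tilde\zeta|+\ell|y-\tilde y|\quad\text{a.e.}$$

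Hence, for $t\ge t_0$,

$$|\xi(t)-\tilde\xi(t)|\le2he^{-\lambda(t-t_0)}+\Big(1+\frac\ell\lambda\Big)\max_{[t_0,t]}|y-\tilde y|. \tag{4.7}$$

Every continuous $y$ with $|y|\le2\delta$ generates a path starting from $\zeta=0$. Indeed, $|y|\le h/2$, and comparison with the zero path gives $|\zeta|\le2\delta\ell/\lambda\le h/2$.

Let $X_\delta$ be the set of points visited by paths that start at $\xi=0$ and satisfy $|y|\le\delta$. The subspaces $\operatorname{span}\psi(X_\delta)\subseteq\mathbb R^{p+1}$ are nested, so they are constant for small $\delta$. After decreasing $\delta$, we may assume that

$$\operatorname{span}\psi(X_{2\delta})=\operatorname{span}\psi(X_\delta)=:S. \tag{4.8}$$

**Claim 1:** *There exist $T_0,\eta_0,\kappa>0$ and a smooth $q_0:\mathbb R\to[-\delta,\delta]$ supported in $(0,T_0)$ with the following property. For every path on $[0,T_0]$ with $|y-q_0|\le\eta_0$ and every $\vartheta\in S$, there is an interval $J\subseteq[0,T_0]$ such that*

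$$\Big|\int_J\psi'(\xi(t))\,\vartheta\,dt\Big|\ge\kappa|\vartheta|.$$

The claim is trivial when $S=\{0\}$. Otherwise, choose finitely many points $\xi_i\in X_\delta$ whose images under $\psi$ span $S$. There is $\kappa_0>0$ with $\max_i|\psi'(\xi_i)\vartheta|\ge2\kappa_0|\vartheta|$ for all $\vartheta\in S$. Choose $T_w,\eta_0>0$ with

$$2he^{-\lambda T_w}+2\eta_0\Big(1+\frac\ell\lambda\Big)\le\frac{\kappa_0}{2\ell}.$$

For each $i$, form a signal block with three parts: the value zero for time $T_w$, the $y$-component of a path from $0$ to $\xi_i$ with $|y|\le\delta$, and a linear return to zero in unit time. Concatenate the blocks and add a final pause. The result is a continuous function $y_0$ with $|y_0|\le\delta$, supported in an interval $(0,T_0)$. Let $q_0$ be a mollification of $y_0$, supported in $(0,T_0)$, with $|q_0-y_0|\le\eta_0$.

Let $\tilde\xi_i$ be the path generated by $y_0$ that starts from $0$ at the beginning of block $i$. It rests at $0$ for time $T_w$ and reaches $\xi_i$ at the end $t_i$ of the second part of the block. Choose $\Delta_0\in(0,1)$ so that, for every $i$, $|\tilde\xi_i-\xi_i|\le\kappa_0/(2\ell)$ on $J_i=[t_i,t_i+\Delta_0]$.

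A path with $|y-q_0|\le\eta_0$ satisfies $|y-y_0|\le2\eta_0$. By (4.7), it stays within $\kappa_0/\ell$ of $\xi_i$ on $J_i$. There, $\psi'(\xi(t))\vartheta$ differs from $\psi'(\xi_i)\vartheta$ by at most $\kappa_0|\vartheta|$. Choosing the index that maximizes $|\psi'(\xi_i)\vartheta|$ proves the claim with $\kappa=\kappa_0\Delta_0$.

*Step 3: The remaining controller data.* Set

$$T=T_0+1,\qquad P=T+3,\qquad E=\frac{2\ell P}{\gamma^2},\qquad A=\frac\lambda2+\frac{\ell^2}{2\lambda},$$

$$c_1=\frac{2h+\ell hT+\sqrt{TE}}{\kappa},\qquad c_2=\frac{2\ell T}\kappa,\qquad \eta=\min\Big(\frac{\eta_0}2,\ \frac\delta8,\ \frac{\lambda}{16A\ell c_2}\Big).$$

Choose $\nu_*\ge A$ such that

$$\lambda\nu_*\ge16A\ell(1+c_1),\qquad \lambda h^2\nu_*^2\ge4A^2E, \tag{4.9}$$

and then $\Delta\in(0,1)$ such that

$$\Delta\big(\ell h(1+c_1+c_2\eta\nu_*)+2\ell\eta\nu_*\big)+\sqrt{\Delta E}<\delta/2. \tag{4.10}$$

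Let $q:\mathbb R\to[-\delta,\delta]$ be smooth and $P$-periodic, with

$$q=q_0\ \text{ on }[0,T_0],\qquad q(T_0+\Delta)=\delta,\qquad q=0\ \text{ on }[T,P].$$

Finally, let $\omega(\tau)=\min\big(1,\operatorname{dist}(\tau,[T+1,T+2]+P\mathbb Z)\big)$. Then $\omega=1$ on $[0,T]$ and $\omega=0$ on $[T+1,T+2]$. None of these choices depends on $\theta$, $b$ or $d$.

*Step 4: Proof of (2.8).* From now on, $W$ and $Y$ are evaluated at $(x(t),q(\tau(t)))$. Put $q_1=\max|dq/d\tau|$ and $c_0=(1+q_1^2)/2$. Using (2.3), (4.3), $0\le\dot\tau\le1$ and the Cauchy–Schwarz inequality, we get

$$\dot W\le L_FW+|Y|\sqrt{2c_0Dm}-\nu mY^2\le L_FW+\frac{c_0D}{2\nu}. \tag{4.11}$$

Let $\bar\beta\in KL$ be the flow of $\dot v=-\alpha(v)/2$, and put $W_*=\alpha^{-1}(c_0D/(b\rho_0))$. Since $\rho$ is non-decreasing, (4.4) and (4.11) give

$$W(t)\le\max\big(\bar\beta(W(0),t),\ W_*,\ r\big).$$

If $W(t)\le3r$, then $|x(t)|\le\varepsilon$. Otherwise $V(x(t))\le2W(t)$, and either $W(t)\le W_*$ or $W(t)\le\bar\beta(W(0),t)$. In the latter case $W(0)>3r$, so $W(0)\le2V(x_0)$. Thus, at every time,

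$$|x(t)|\le\varepsilon\qquad\text{or}\qquad V(x(t))\le2\max\big(\bar\beta(2V(x_0),t),\ W_*\big).$$

This implies (2.8). In particular $|x|\le C$ and $\dot\rho\le C$, so the solution is global.

*Step 5: Proof of (2.9) and (2.10).* Put

$$M=\ell h(1+|\bar\theta|)+\sqrt\ell\,\|d\|_\infty+q_1,\qquad \bar\rho=\max\Big(\rho_0,\ \frac{c_0D}{b\,\alpha(r)},\ \frac{M}{b\eta},\ \frac1b\Big)\le C.$$

Suppose that $\rho$ reaches $\bar\rho$, for the first time at $t_0$. After $t_0$ we have $\dot W\le-\alpha(r)/2$ whenever $W\ge r$. Hence there is $\bar t\in[t_0,t_0+C]$ with $W\le r$ on $[\bar t,+\infty)$, and $\rho(\bar t)\le C$. For almost all $t\ge\bar t$ with $|Y|>\eta$, (4.6) gives

$$\frac{d}{dt}|Y|\le-\nu|Y|+M\le-(|Y|-\eta).$$

Thus $\dot\rho=(|Y|-\eta)^+\le Ce^{-(t-\bar t)}$ for $t\ge\bar t$. So $\rho\le C$ whether or not $\bar\rho$ is reached, and (2.9) follows.

All closed-loop velocities are now bounded by $C$, so $\dot\rho$ is Lipschitz in time with constant $C$. By Barbălat's lemma, $\dot\rho\to0$. Hence $W\le3r$ for all large $t$, and (4.5) gives (2.10).

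*Step 6: Good and bad cycles.* Lift $\tau$ to $\mathbb R$. A *cycle* is a compact time interval during which $\tau$ passes from $jP$ to $(j+1)P$, for some integer $j$. Every cycle has length at least $P>1$, and $\dot\tau=1$ during its first $T$ time units. A cycle is *good* if $W\le3r$ and $|Y|\le2\eta$ throughout it. Otherwise it is *bad*.

Each bad cycle contains a time $t$ with $\dot\rho(t)\ge\min(r,\eta)$. Since $\dot\rho$ is Lipschitz, $\rho$ increases by at least $1/C$ on $[t,t+1]$. Choose one such interval for each bad cycle. No point belongs to more than two of them, so (2.9) shows that there are at most $C$ bad cycles. The good cycles therefore form at most $C$ maximal runs of consecutive cycles.

Let $\vartheta$ be the orthogonal projection of $\bar\theta$ onto $S$, and define

$$\tilde d=ad+\psi'(\bar\theta-\vartheta).$$

On a run that starts at $t_*$, the curve $\xi$ is a path with $|y|\le\delta+2\eta\le2\delta$. Let $\tilde\xi$ be the path that starts from $0$ at $t_*$ and is generated by $\tilde y(t)=\min(1,t-t_*)\,y(t)$. It lies in $X_{2\delta}$, so $\psi'(\tilde\xi)(\bar\theta-\vartheta)=0$ by (4.8). Applying (4.7) from time $t_*+1$, and using $|\xi-\tilde\xi|\le2h$ before that time, we obtain on the whole run

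$$|\psi'(\xi(t))(\bar\theta-\vartheta)|\le2h\ell|\bar\theta|\,e^{-\lambda(t-t_*-1)}.$$

Let $\mathcal G$ be the union of the good cycles contained in $[t_1,t_2]$. Since $a^2\le\ell$ on $\mathcal G$ and there are at most $C$ runs,

$$\int_{\mathcal G}\tilde d^2\le2\ell\int_{t_1}^{t_2}d^2+C. \tag{4.12}$$

*Step 7: Every good cycle requires disturbance energy.*

**Claim 2:** *The integral of $\tilde d^2$ over any good cycle is at least $E$.*

Suppose that the integral over some good cycle is less than $E$. Shift time so that this cycle starts at $0$, and put $\nu_1=\nu(T)$. On the cycle,

$$\dot y=G_2(\xi)-\nu mY+\psi'(\xi)\vartheta+\tilde d. \tag{4.13}$$

On $[0,T]$ we have $|G_2|\le\ell h$ and $|\nu mY|\le2\ell\eta\nu_1$. For every interval $J\subseteq[0,T]$ we have $\int_J|\tilde d|\le\sqrt{|J|E}$.

We first bound $\vartheta$ in terms of the gain. Since $|y-q_0|\le2\eta\le\eta_0$ on $[0,T_0]$, Claim 1 applies. Integrating (4.13) over the interval that it provides, we get

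$$|\vartheta|\le c_1+c_2\eta\nu_1. \tag{4.14}$$

We next show that the gain is large. On $[T_0,T_0+\Delta]$ the probe rises from $0$ to $\delta$, so $y$ increases by at least $\delta-4\eta\ge\delta/2$. If $\nu_1\le\nu_*$, then (4.13) and (4.14) bound this increase by the left-hand side of (4.10), which is impossible. Hence $\nu_1>\nu_*$. Since $\nu$ is non-decreasing, (4.9), (4.14) and the choice of $\eta$ give

$$\frac{A\ell(1+|\vartheta|)}{\nu(t)}\le\frac{A\ell(1+c_1)}{\nu_*}+A\ell c_2\eta\le\frac\lambda8\qquad(t\ge T). \tag{4.15}$$

Finally, let $I$ be the part of the cycle during which $\tau\in[T+1,T+2]$ modulo $P$. On $I$ we have $Y=y$ and $\dot\tau=|x|^2$, so $\int_I|x|^2=1$. Define on $I$

$$\Phi=\frac12|\zeta|^2+\frac{A}{2\nu}y^2.$$

Since $\nu\ge A$, we have $0\le\Phi\le h^2/2$. Using $\dot\nu\ge0$, $m\ge1$, the definition of $A$ and (4.15), we obtain

$$\begin{aligned}\dot\Phi&\le-\lambda|\zeta|^2+\ell|\zeta||y|-Ay^2+\frac A\nu|y|\big(\ell(1+|\vartheta|)|\xi|+|\tilde d|\big)\\&\le-\frac\lambda2|\xi|^2+\frac\lambda8|\xi|^2+\frac{A}{\nu_*}|\xi||\tilde d|\\&\le-\frac\lambda4|\xi|^2+\frac{2A^2}{\lambda\nu_*^2}\tilde d^2.\end{aligned}$$

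Integration and (4.9) give $\int_I|\xi|^2\le4h^2/\lambda$. By (4.2),

$$1=\int_I|x|^2\le\frac{4\ell^2h^2}{\lambda}<1.$$

This contradiction proves Claim 2.

*Step 8: Proof of (2.11) and of exact regulation.* By Claim 2, (4.12) and the bound on bad cycles, the interval $[t_1,t_2]$ contains at most $(2\ell/E)\int_{t_1}^{t_2}d^2+C$ cycles. Allowing for two incomplete revolutions and using $E=2\ell P/\gamma^2$, we get

$$\tau(t_2)-\tau(t_1)\le\gamma^2\int_{t_1}^{t_2}d^2+C. \tag{4.16}$$

If $|x|\le1$, then $|x|^2\le\dot\tau$. If $|x|>1$, then $\dot\rho\ge r$ by (4.5). Thus $|x|^2\le\dot\tau+C\dot\rho$ at all times, and (2.11) follows from (4.16) and (2.9).

If $d\in L^2$, then $x\in L^2$. Since $\dot x$ is bounded, $x(t)\to0$. By (4.16), $\tau$ has a finite limit, and by (2.6) $\omega$ vanishes at this limit. Since $q$ vanishes on a neighborhood of the zeros of $\omega$, we have $q(\tau(t))=0$ for all large $t$. ◁

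The proof of Theorem 2 uses the following separation estimate.

**Lemma 2:** *Let $\mathcal C\subset\mathbb R\times Z$ be compact, and let $\Lambda>0$ be a Lipschitz constant of $U$ and $H$ on $\mathcal C$ for the norm $|x|+|z|$. Let $B\ge1$, $\mu=(1+B)\Lambda$ and $L\ge2\mu$. Then any two solutions of $\dot x=Lx+U(x,z)$, $\dot z=H(x,z)$ with $z(0)=\tilde z(0)$ satisfy, as long as both remain in $\mathcal C$,*

$$|x(t)-\tilde x(t)|-B|z(t)-\tilde z(t)|\ge e^{\mu t}|x(0)-\tilde x(0)|.$$

**Proof:** Denote the left-hand side by $v(t)$. Almost everywhere,

$$\dot v\ge L|x-\tilde x|-\mu\big(|x-\tilde x|+|z-\tilde z|\big)\ge\mu v.$$

Integration gives the estimate. ◁

**Proof of Theorem 2:** (i) Fix $z(0)$. For $L\ge1$, take $\theta=(L,-L^2)$ and $x(0)=1/L$. On $I_L=[\frac1{2L},\frac3{2L}]$ the uncertain term $Lx(1-Lx)$ has absolute value at most $1$. Hence, while $x\in I_L$, the solution is also a solution with $\theta=0$ and $\|d\|_\infty\le1$, and it lies in a compact set $\mathcal C$ independent of $L$.

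Since $U(0,\cdot)=0$, for large $L$ we have $|U|<1/4$ at all points of $\mathcal C$ with $x\in I_L$. The uncertain term equals $1/4$ at the left endpoint of $I_L$ and $-3/4$ at the right endpoint. Therefore $x$ never leaves $I_L$.

(ii) Let $\mathcal B\subset\mathbb R\times Z$ be a closed ball, and let $\mathcal C$ be a compact set containing all solutions from $\mathcal B$ with $\theta=0$ and $\|d\|_\infty\le1$. Take $L$ as in Lemma 2 with $B=1$, and consider

$$\dot x=U(x,z)+\operatorname{sat}(Lx),\qquad \dot z=H(x,z),$$

where $\operatorname{sat}(v)=\max(-1,\min(1,v))$. Every solution of this system is a closed-loop solution with $\theta=0$ and $\|d\|_\infty\le1$. It is also one with $d\equiv0$, $\theta_2=0$ and $\theta_1(t)=\operatorname{sat}(Lx(t))/x(t)\in[0,L]$, where the quotient is read as $L$ at $x=0$. It therefore suffices to find one solution for which $x$ does not tend to zero.

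Suppose that $x(t)\to0$ for all initial conditions in $\mathcal B$. Then $\mathcal B$ is covered by the closed sets of initial conditions for which $|x(t)|\le1/L$ for all $t\ge j$, where $j=1,2,\dots$. By Baire's theorem, one of these sets contains a non-empty open set. The image of this open set under the time-$j$ flow is open, so it contains two points with equal $z$ and different $x$. The solutions from these two points stay in $\mathcal C\cap\{|x|\le1/L\}$ forever. By Lemma 2 they separate exponentially, which is a contradiction.

(iii) The $\omega$-limit set of the given solution is non-empty, compact, invariant and contained in $\{x=0\}$. Take a point $(0,z_*)$ in it. The solution $(0,z_*(t))$ through this point solves the closed-loop system with $d\equiv0$ for every $\theta$.

Given $X>0$, choose $B\ge1$ so large that the closed $X/B$-neighborhood $Z_0$ of the closure of $\{z_*(t):t\ge0\}$ lies in $Z$. Apply Lemma 2 with $\mathcal C=[-X,X]\times Z_0$ and $L=\theta_1$ sufficiently large. While the solution from $(x_0,z_*)$ remains in $\mathcal C$,

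$$|x(t)|-B|z(t)-z_*(t)|\ge e^{\mu t}|x_0|.$$

Thus the solution must leave $\mathcal C$, and until it does, $z$ remains in the interior of $Z_0$. Hence $|x|$ reaches $X$. By continuous dependence on the initial condition, the first such time tends to $+\infty$ as $x_0\to0$. ◁

## 5. Concluding Remarks

For matched uncertainties, the exact regulation of classical adaptive control is compatible with the robustness of DADS, and no bound on any uncertainty is needed. The price is a small probing signal, which Theorem 2 shows to be unavoidable for locally Lipschitz, drift-free controllers. Our probe is obtained by an existence argument, and we have not tried to make the constants economical.

Two questions remain open. First, if $d(t)\to0$ but $d\notin L^2$, Theorem 1 gives convergence only in the mean-square sense, because increasingly rare probes may continue forever. We do not know whether some drift-free controller gives $x(t)\to0$ for all such disturbances and all $\theta$. Second, we have treated single-input plants with matched uncertainties. It remains to be seen whether (2.11) can be obtained for the multi-input plants of [10], or for the regulated output of the strict-feedback plants in [6, 13].
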